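\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[numbers]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rmk}{Remark}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cco}{\overline{\mathrm{co}}\,}
\newcommand{\rmd}{\,\mathrm{d}}

\begin{document}
\title{Conditional Expectation of Banach Valued Correspondences: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
He and Sun showed that nowhere equivalence of two $\sigma$-algebras characterizes convexity, compactness, invariance under closed convex hulls, and preservation of upper hemicontinuity for Bochner and Gel$'$fand conditional expectations of correspondences. We give a short proof that treats the two integrals together. The convex hull identity comes first, from a single measurable minimization. Compactness and upper hemicontinuity then reduce to elementary facts about convex sets in a Hilbert space. The Radon--Nikod\'ym property is not needed. For the converse, one finite valued correspondence serves for all the properties, and it also yields a large game without a pure-strategy equilibrium.
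\end{abstract}

\section{Introduction}\label{sec-intro}

Fixed-point arguments with a continuum of agents require the set of aggregates of a correspondence to be convex and compact, and to vary upper hemicontinuously with parameters. In infinite dimensions, an atomless measure does not guarantee this.\footnote{For integrals, these properties were obtained on Loeb spaces by Sun \cite{Sun1997}, and on saturated spaces by Podczeck \cite{Podczeck2008} and by Sun and Yannelis \cite{SY2008}.} He and Sun \cite{HS2021} found the exact requirement. If correspondences are measurable for a countably generated $\sigma$-algebra $\cF$, and selections for a larger $\sigma$-algebra $\cT$, then each of these properties holds for conditional expectations if and only if $\cT$ is nowhere equivalent to $\cF$. Our purpose is to give a simpler proof of their characterization.

The proof of sufficiency in \cite{HS2021} rests on an earlier theorem \cite[Theorem~2]{HS2018}, which establishes the same three properties for the regular conditional distributions of selections.\footnote{Otsuka \cite{Otsuka2025} has since proved a version of that theorem without countable generation. Askoura and Sbihi \cite{AS2022} give another proof of the convex hull identity for conditional expectations in $\bR^n$. It writes a selection as a convex combination of $n+1$ extreme selections, and so depends on the dimension being finite.} Limits of conditional distributions are then matched with weak or weak$^*$ limits of conditional expectations. This takes the compactness criteria of \cite{DRS1993} in the Bochner case and a separate argument in the Gel$'$fand case. That $F$ and its closed convex hull $\cco F$ have the same conditional expectations is deduced afterwards, again separately in the two cases.

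We reverse the order. A point lies in the closed convex hull of a compact set exactly when it is the barycenter of a probability measure on that set. We choose such measures measurably and sample from them with a random variable independent of $\cF$. This proves the convex hull identity directly. It remains to consider convex valued correspondences. Their selections form a bounded closed convex subset of a Hilbert space, and Mazur's theorem gives both compactness and upper hemicontinuity. Thus we need no convergence theory for conditional distributions and no compactness criterion in Lebesgue--Bochner spaces. The independent random variable is also constructed below, so the proof relies only on textbook results.

For necessity, we keep the $k$ biorthogonal series of \cite{HS2021} and their truncations, but take the coefficients to be centered indicators of sets generating $\cF$. This removes the Walsh system, the transfer to the unit interval and the separate treatment of atoms. A one-line count completes the argument. The same example gives a proof of the characterization by large games that involves no estimates.

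Several ingredients have a history. Lemma~\ref{lem-sample} is known from Hoover and Keisler \cite[Lemma~4.4]{HK1984} and He, Sun and Sun \cite{HSS2017}, and its core goes back to Maharam \cite{Maharam1942}. We prove it by the extreme point method of Lindenstrauss \cite{Lindenstrauss1966}; see \cite{AS2022} for a related argument. Convexity is obtained by mixing conditional distributions, as in \cite{HS2018,HS2021}. Passing through barycenters is the relaxation device of control theory, which Khan and Sagara \cite{KS2014} and Sagara \cite{Sagara2016} combine with purification on saturated spaces. The use of countably many functionals as coordinates follows \cite{Sun1997}, and the use of convex combinations to study weak compactness is familiar from \cite{Ulger1991,DRS1993}.

Section~\ref{sec-basic} fixes the notation. Sections~\ref{sec-main} and \ref{sec-converse} state the two directions of the characterization, and Section~\ref{sec-game} treats large games. The Appendix contains the proofs.

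\section{Basics}\label{sec-basic}

Throughout, $(T,\cT,\lambda)$ is a complete atomless probability space, and $\cG\subseteq\cF$ are sub-$\sigma$-algebras of $\cT$ with $\cF$ countably generated. We adjoin the $\lambda$-null sets to $\cF$ and $\cG$, which affects none of the statements, and identify mappings that agree almost everywhere. For $D\in\cT$ of positive measure, $\cF^D$ is the trace of $\cF$ on $D$, and $\lambda^D$ is the normalized restriction of $\lambda$ to $D$.

\begin{defn}
We call $\cT$ nowhere equivalent to $\cF$ if each $D\in\cT$ of positive measure has a $\cT$-measurable subset that is not equal, modulo null sets, to a member of $\cF^D$.
\end{defn}

Fix a separable real Banach space $X$ and conjugate exponents $p$ and $q$. Write $L_p^\cG(T,X)$ for the Lebesgue--Bochner space over $(T,\cG,\lambda)$. The following notation covers both integrals.
\begin{center}
\begin{tabular}{lll}
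\hline
 & Bochner case & Gel$'$fand case\\
\hline
values $V$ & $X$ & $X^*$\\
functionals $Z$ & $X^*$ & $X$\\
topology $\tau=\sigma(V,Z)$ & weak & weak$^*$\\
exponent & $1\le p<\infty$ & $1<p\le\infty$\\
target space $\bL$ & $L_p^\cG(T,X)$, weak & $L_q^\cG(T,X)^*$, weak$^*$\\
\hline
\end{tabular}
\end{center}
Measurability of a mapping into $V$ refers to the Borel sets of $\tau$. Since $X$ is separable, this is strong measurability in the first case and weak$^*$ measurability in the second. A measurable $f$ is integrable if $\|f\|$ is integrable (Bochner case), or if $\langle f,z\rangle$ is integrable for all $z\in Z$ (Gel$'$fand case). Its conditional expectation $E(f|\cG)$, when it exists, is the $\cG$-measurable mapping with the same integral as $f$ over every set in $\cG$.

Correspondences have nonempty values. A correspondence $F$ from $T$ to $V$ is $\cF$-measurable if $\{t\colon F(t)\cap C\ne\emptyset\}\in\cF$ for all $\tau$-closed $C$. It is $p$-integrably bounded if
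$$h_F(t)=1+\sup\{\|x\|\colon x\in F(t)\}$$
is dominated by a function in $L_p$. Let $\cco F(t)$ be the $\tau$-closed convex hull of $F(t)$, which in the Bochner case is also the norm closed convex hull. Let $S_F$ be the set of $\cT$-measurable mappings $f$ with $f(t)\in F(t)$ almost everywhere, and put
\begin{align*}
C_F^\cG&=\{E(f|\cG)\colon f\in S_F \text{ is integrable and } E(f|\cG)\text{ exists}\},\\
I_F&=\Big\{\int_T f\rmd\lambda\colon f\in S_F\text{ is integrable}\Big\}.
\end{align*}

\section{Bochner and Gel$'$fand conditional expectation of correspondences}\label{sec-main}

The Bochner case of the next theorem contains Theorem~1 of \cite{HS2021}, and the Gel$'$fand case is Theorem~2 there.

\begin{thm}\label{thm-main}
Suppose that $\cT$ is nowhere equivalent to $\cF$. In either case, the following hold for every $\cF$-measurable, $\tau$-compact valued correspondence $F$ from $T$ to $V$.
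\begin{enumerate}
\item[A1] The set $C_F^\cG$ is convex.
\item[A2] If $F$ is $p$-integrably bounded, then $C_F^\cG$ is compact in $\bL$.
\item[A3] If $F$ is $p$-integrably bounded, then $C_F^\cG=C_{\cco F}^\cG$.
\item[A4] Let $F$ be $p$-integrably bounded, $Y$ a metric space, and $(F_y)_{y\in Y}$ a family of $\tau$-closed valued correspondences from $T$ to $V$ such that
\begin{enumerate}
\item for each $y$, $F_y(t)\subseteq F(t)$ almost everywhere;
\item each $F_y$ is $\cF$-measurable;
\item for each $t$, $y\mapsto F_y(t)$ is $\tau$-upper hemicontinuous.
\end{enumerate}
Then $y\mapsto C_{F_y}^\cG$ is upper hemicontinuous from $Y$ to $\bL$.
\end{enumerate}
\end{thm}

Taking $\cG$ trivial gives the same properties for integrals. Their norm versions, Proposition~2 of \cite{HS2021}, follow as well.

\begin{prop}\label{prop-norm}
Suppose that $\cT$ is nowhere equivalent to $\cF$. In the Bochner case, the following hold for every $\cF$-measurable, $1$-integrably bounded, norm compact valued correspondence $F$.
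\begin{enumerate}
\item[A5] The set $I_F$ is norm compact.
\item[A6] If $(F_y)$ is as in (A4), with norm upper hemicontinuity in (c), then $y\mapsto I_{F_y}$ is norm upper hemicontinuous.
\end{enumerate}
\end{prop}

\begin{rmk}
Theorem~1 of \cite{HS2021} also assumes that $X^*$ has the Radon--Nikod\'ym property. The proofs for this section use neither that assumption nor the countable generation of $\cF$.
\end{rmk}

\section{Converse results}\label{sec-converse}

The next statement contains Theorem~3 of \cite{HS2021}. As in that paper, the converse concerns infinite-dimensional spaces. Any one choice of $\cG$ and $p$ is enough.

\begin{thm}\label{thm-converse}
Let $X$ be infinite dimensional, and fix one of the two cases, $\cG$ and $p$. If one of (A1)--(A6) holds for all the correspondences to which it refers, then $\cT$ is nowhere equivalent to $\cF$.
\end{thm}

\section{Large games}\label{sec-game}

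Here $\cG=\cF$, with $p=1$ in the Bochner case and $p=\infty$ in the Gel$'$fand case. Given a nonempty $\tau$-compact set $A\subseteq V$ of actions, let $\Gamma\subseteq\bL$ consist of the $\cF$-measurable mappings into $\cco A$. A large game is such a set $A$ together with an $\cF$-measurable mapping $t\mapsto G_t$ into the space of continuous functions on $A\times\Gamma$, with the supremum norm. A $\cT$-measurable $g\colon T\to A$ is a Nash equilibrium if $g(t)$ maximizes $G_t(\cdot,E(g|\cF))$ for almost every $t$. The following is Theorem~4 of \cite{HS2021}.\footnote{Sun and Zhang \cite{SZ2015} had earlier characterized saturation by games in which the aggregate is an integral.}

\begin{thm}\label{thm-game}
Let $X$ be infinite dimensional. In either case, every large game has a Nash equilibrium if and only if $\cT$ is nowhere equivalent to $\cF$.
\end{thm}

The counterexample in our proof has a norm compact action set, and its payoffs depend on the aggregate only through $\int_T g\rmd\lambda$. So the equivalence also holds for this smaller class of games, as in \cite[Remark~2]{HS2021}.

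\section{Appendix}

\subsection{Mathematical preliminary}\label{sec-prelim}

Besides basic measure theory and functional analysis, we use four standard facts.
\begin{enumerate}
\item[P1] A $\tau$-compact set is norm bounded, and its $\tau$-closed convex hull is $\tau$-compact (the theorems of Krein--\v{S}mulian and Alaoglu \cite[Chapter~6]{AB2006}).

\item[P2] Let $M$ be a compact metric space, and let $\Phi\colon T\times M\to\bR$ be $\cF$-measurable in the first variable and continuous in the second. Then $t\mapsto\operatorname{argmin}\Phi(t,\cdot)$ is $\cF$-measurable and has an $\cF$-measurable selection \cite[Theorem~18.19]{AB2006}.

\item[P3] For a transition probability $(\mu_t)$ from $(T,\cF)$ to a Polish space, there is an $\cF\otimes\cB([0,1])$-measurable mapping $\kappa$ such that each $\kappa(t,\cdot)$ has distribution $\mu_t$ under Lebesgue measure \cite[Lemma~3.22]{Kallenberg2002}.

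\item[P4] For $1\le r<\infty$ and $\cH\in\{\cG,\cT\}$, each continuous linear functional on $L_r^\cH(T,X)$ is integration against a weak$^*$ $\cH$-measurable mapping into $X^*$ whose norm lies in $L_{r'}$, where $1/r+1/r'=1$ \cite[Section~1.5]{CM1997}.
\end{enumerate}

It follows that $E(f|\cG)$ exists in $\bL$ whenever $\|f\|\in L_p$. Moreover, for each functional $\Lambda$ defining the topology of $\bL$, there is $\varphi\colon T\to Z$ with $\|\varphi\|\in L_q$ such that, for all these $f$,
\begin{equation}\label{eq-dual}
\Lambda\big(E(f|\cG)\big)=\int_T\langle f(t),\varphi(t)\rangle\rmd\lambda .
\end{equation}
In the Bochner case, apply (P4) to $\Lambda\circ E(\cdot|\cG)$. In the Gel$'$fand case, apply it to the right side of \eqref{eq-dual} as a functional of $\varphi\in L_q^\cG(T,X)$. Testing with $\varphi=1_Dx$ shows that the representing mapping is $E(f|\cG)$.

\paragraph{Hilbert space coordinates.}
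Write $v\cdot w$, $|w|$ and $d$ for the inner product, norm and distance of $\ell_2$. Choose $(z_n)_{n\ge1}$ in the unit ball of $Z$ with $\|x\|=\sup_n|\langle x,z_n\rangle|$ for all $x\in V$, and define
$$J\colon V\to\ell_2,\qquad Jx=\big(2^{-n}\langle x,z_n\rangle\big)_{n\ge1}.$$
The map $J$ is linear and injective, commutes with integrals, and sends the unit ball into the compact cube $Q=\{w\colon|w_n|\le2^{-n}\text{ for all }n\}$. On bounded sets it is continuous from $\tau$ to the norm of $\ell_2$. By (P1), it is a homeomorphism from $\cco C$ onto $\cco JC$ for every $\tau$-compact $C$.

The map $J$ generates the Borel $\sigma$-algebra of $\tau$. Indeed, in the Bochner case $\sigma(J)$ contains all norm balls. In the Gel$'$fand case it contains all $\tau$-compact sets, and every $\tau$-closed set is a countable union of these. Hence $f$ is measurable if and only if $Jf$ is, and both $\|x\|$ and $\langle x,z\rangle$ are Borel functions of $Jx$.

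Let $F$ be $\cF$-measurable and $\tau$-compact valued. An open subset of $\ell_2$ is a countable union of closed balls, whose preimages under $J$ are $\tau$-closed. So $t\mapsto\sup_{x\in F(t)}c(Jx)$ is $\cF$-measurable for every continuous $c\colon\ell_2\to\bR$. In particular,
$$h_F(t),\qquad d(w,JF(t)),\qquad s(t,v)=\max_{x\in F(t)}v\cdot Jx$$
are $\cF$-measurable in $t$. If $h_F\in L_p$ and $g\in S_{\cco F}$, then conditioning on $\cF$ preserves the inequality $v\cdot Jg(t)\le s(t,v)$. Letting $v$ run through a countable dense set, we obtain
\begin{equation}\label{eq-hull}
E(g|\cF)(t)\in\cco F(t)\quad\text{almost everywhere.}
\end{equation}

\subsection{Proofs of the results in Section~\ref{sec-main}}

Nowhere equivalence enters only through the first lemma.

\begin{lem}\label{lem-sample}
Suppose that $\cT$ is nowhere equivalent to $\cF$. For every transition probability $(\mu_t)$ from $(T,\cF)$ to $\ell_2$, there is a $\cT$-measurable $\xi\colon T\to\ell_2$ such that
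\begin{equation}\label{eq-sample}
\int_T c(t,\xi(t))\rmd\lambda=\int_T\int_{\ell_2}c(t,w)\,\mu_t(\mathrm{d}w)\rmd\lambda
\end{equation}
for all $\cF\otimes\cB(\ell_2)$-measurable $c\ge0$.
\end{lem}

\begin{proof}
We first show that each $D\in\cT$ has a subset with half its conditional probability. The set
$$\big\{\theta\in L_2(\lambda)\colon 0\le\theta\le1_D,\ E(\theta|\cF)=\tfrac12E(1_D|\cF)\big\}$$
is nonempty, convex and weakly compact, so it has an extreme point $\theta$. Suppose that $B=\{\epsilon\le\theta\le1-\epsilon\}$ has positive measure for some $\epsilon>0$. Choose a measurable $B'\subseteq B$ that is not in $\cF^B$ modulo null sets. Let $\psi=1_{B'}-E_{\lambda^B}(1_{B'}|\cF^B)$ on $B$, and $\psi=0$ elsewhere. Then $\psi\ne0$, $|\psi|\le1$ and $E(\psi|\cF)=0$. Both $\theta\pm\epsilon\psi$ lie in the set, a contradiction. Thus $\theta$ is the indicator of the required subset.

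Halve $T$ in this way, then halve both halves, and so on. Let $\epsilon_n(t)\in\{0,1\}$ record which half contains $t$ at step $n$. Each value of $(\epsilon_1,\dots,\epsilon_n)$ has conditional probability $2^{-n}$ given $\cF$. Hence $U=\sum_n2^{-n}\epsilon_n$ is uniform on $[0,1]$ and independent of $\cF$. With $\kappa$ from (P3), put $\xi(t)=\kappa(t,U(t))$. Independence and Fubini's theorem give \eqref{eq-sample}.
\end{proof}

The next lemma is the main step.

\begin{lem}\label{lem-purify}
Suppose that $\cT$ is nowhere equivalent to $\cF$, and that $F$ is $\cF$-measurable, $\tau$-compact valued and $p$-integrably bounded. For every $g\in S_{\cco F}$ there is $f\in S_F$ with $E(f|\cF)=E(g|\cF)$.
\end{lem}

\begin{proof}
Put $h=h_F$, $K(t)=JF(t)/h(t)\subseteq Q$ and $\beta=JE(g|\cF)/h$. Let $\cM(Q)$ be the compact metrizable space of Borel probability measures on $Q$. For $\mu\in\cM(Q)$, define
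$$\Phi(t,\mu)=\int_Q d(w,K(t))\,\mu(\mathrm{d}w)+\Big|\int_Q w\,\mu(\mathrm{d}w)-\beta(t)\Big|.$$
This function is $\cF$-measurable in $t$ and continuous in $\mu$. By \eqref{eq-hull}, $\beta(t)\in\cco K(t)$ almost everywhere, so finitely supported measures on $K(t)$ show that $\min\Phi(t,\cdot)=0$. By (P2), there is an $\cF$-measurable $t\mapsto\mu_t$ such that almost every $\mu_t$ is carried by $K(t)$ and has barycenter $\beta(t)$.

Take $\xi$ from Lemma~\ref{lem-sample}. By \eqref{eq-sample}, $\xi(t)\in K(t)$ almost everywhere and $E(\xi|\cF)=\beta$. Thus $f=J^{-1}(h\xi)$ belongs to $S_F$. Since $h$ is $\cF$-measurable, $JE(f|\cF)=h\beta=JE(g|\cF)$.
\end{proof}

\begin{lem}\label{lem-convex}
Let $F$ be $\cF$-measurable, $\tau$-compact valued and $p$-integrably bounded. Regard $S=S_{\cco F}$ as a subset of the Hilbert space $L_2^\cT(T,\ell_2)$ by identifying $f$ with $Jf/h_F$. In the weak topology of that space, $S$ is compact and $E(\cdot|\cG)\colon S\to\bL$ is continuous.
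\end{lem}

\begin{proof}
The set $S$ is bounded and convex. If a sequence $(f_n)$ in $S$ converges in the Hilbert norm, then $Jf_n$ converges almost everywhere along a subsequence. Since $J$ is a homeomorphism on the compact set $\cco F(t)$, the limit comes from some $f\in S$, and $f_n(t)\to f(t)$ in $\tau$ almost everywhere along that subsequence. So $S$ is norm closed, and hence weakly compact.

Along the same subsequence, the right side of \eqref{eq-dual} converges to its value at $f$, because the integrands are dominated by $h_F\|\varphi\|\in L_1$. Therefore the convex sets
$$\{f\in S\colon\Lambda(E(f|\cG))\le r\},\qquad\{f\in S\colon\Lambda(E(f|\cG))\ge r\}\qquad(r\in\bR)$$
are norm closed, and hence weakly closed. This proves continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
\

A3. Apply Lemma~\ref{lem-purify} and condition on $\cG$.

\medskip
A2. By (A3) and Lemma~\ref{lem-convex}, $C_F^\cG$ is a continuous image of the compact set $S$.

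\medskip
A4. Suppose that upper hemicontinuity fails at $y$. Then there are an open set $O\supseteq C_{F_y}^\cG$, points $y_n\to y$ and selections $f_n\in S_{F_{y_n}}\subseteq S$ with $E(f_n|\cG)\notin O$. By Lemma~\ref{lem-convex}, $(f_n)$ has a weak cluster point $f\in S$, and $E(f|\cG)\notin O$. By Mazur's theorem, there are $g_m\in\operatorname{co}\{f_n\colon n\ge m\}$ within Hilbert distance $2^{-m}$ of $f$. In particular, $Jg_m\to Jf$ almost everywhere.

Fix $t$ outside a null set. For $\epsilon>0$, the set $\{x\in F(t)\colon d(Jx,JF_y(t))\ge\epsilon\}$ is $\tau$-compact and misses $F_y(t)$. By (c), it misses $F_{y_n}(t)$ for large $n$. Hence $d(Jf_n(t),JF_y(t))\to0$. The distance to a convex set is a convex function, so $d(Jg_m(t),\cco JF_y(t))\to0$. It follows that $f\in S_{\cco F_y}$. Now (A3) gives $E(f|\cG)\in C_{F_y}^\cG\subseteq O$, a contradiction.

\medskip
A1. No integrable bound is assumed here, so we use Lemma~\ref{lem-sample} directly. Let $f_1,f_2\in S_F$ be integrable and have conditional expectations given $\cG$, and let $0<\alpha<1$. Let $\mu^i$ be a regular conditional distribution of $Jf_i$ given $\cF$. The lemma, applied to $\alpha\mu^1+(1-\alpha)\mu^2$, gives $\xi$ with
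$$\int_T c(t,\xi)\rmd\lambda=\alpha\int_T c(t,Jf_1)\rmd\lambda+(1-\alpha)\int_T c(t,Jf_2)\rmd\lambda$$
for all $c$ as in \eqref{eq-sample}. The choice $c(t,w)=d(w,JF(t))$ shows that $\xi=Jf$ for some $f\in S_F$. Next choose $c$ with $c(t,Jx)=\|x\|$, and with $c(t,Jx)=1_D(t)\langle x,z\rangle^{\pm}$ for $D\in\cG$ and $z\in Z$. These choices show that $f$ is integrable in the same sense as $f_1$ and $f_2$, and that $\alpha E(f_1|\cG)+(1-\alpha)E(f_2|\cG)$ is its conditional expectation.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-norm}]
\

A5. By (A2) with $p=1$ and $\cG$ trivial, $I_F$ is bounded and norm closed. Take increasing finite-dimensional subspaces $X_n$ with dense union, and let $\delta_n(t)=\max_{x\in F(t)}\operatorname{dist}(x,X_n)$. These functions are measurable, since norm open sets are countable unions of closed balls. They are dominated by $h_F$, and decrease to $0$ by compactness of $F(t)$. Every point of $I_F$ lies within $\int_T\delta_n\rmd\lambda\to0$ of $X_n$. Thus $I_F$ is totally bounded.

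\medskip
A6. The sets $I_{F_y}$ lie in $I_F$, on which the weak and norm topologies agree by (A5). Apply (A4).
\end{proof}

\subsection{Proofs of the results in Section~\ref{sec-converse}}\label{sec-example}

Suppose that nowhere equivalence fails. Then there is $D\in\cT$ of positive measure whose measurable subsets all lie in $\cF^D$ modulo null sets. Fix an integer $k>1/\lambda(D)$.

Let $B_1,B_2,\dots$ list a countable algebra generating $\cF$ modulo null sets. Put $r_0=1$ and $r_n=1_{B_n}-\lambda(B_n)$ for $n\ge1$. As $X$ is infinite dimensional, there is a biorthogonal system $(e_{i,n},e^*_{i,n})$ in $V\times Z$, indexed by $1\le i\le k$ and $n\ge0$, with $\|e_{i,n}\|=1$. For $m\in\bN\cup\{\infty\}$, define\footnote{Series of this kind go back to Lyapunov's counterexample; see \cite[Chapter~IX]{DU1977}. Independent partitions into $k$ equal parts are also the route to necessity in \cite{HS2018,HS2021}.}
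$$u_i^m(t)=\sum_{n=0}^m2^{-n}r_n(t)e_{i,n},\qquad F_m(t)=\{u_1^m(t),\dots,u_k^m(t)\},\qquad b=\frac1k\sum_{i=1}^ke_{i,0}.$$
Write $u_i=u_i^\infty$. Then $\|u_i^m(t)-u_i(t)\|\le2^{-m}$ and $\int_Tu_i^m\rmd\lambda=e_{i,0}$. Each $F_m$ is $\cF$-measurable, and its values lie in the norm compact set
$$A=\Big\{\sum_{n\ge0}2^{-n}s_ne_{i,n}\colon1\le i\le k,\ |s_n|\le1\text{ for all }n\Big\}.$$

\begin{lem}\label{lem-example}
The point $b$ belongs to $I_{F_m}$ for every finite $m$, and to the norm closure of $I_{F_\infty}$, but not to $I_{F_\infty}$.
\end{lem}

\begin{proof}
Since $\lambda$ is atomless, each cell of the partition generated by $B_1,\dots,B_m$ can be cut into $k$ parts of equal measure. The $u_i^m$ are constant on the cells. So the selection of $F_m$ that equals $u_i^m$ on the $i$th part of every cell has integral $b$. Using $u_i$ in place of $u_i^m$ gives a point of $I_{F_\infty}$ within $2^{-m}$ of $b$.

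Suppose that $b\in I_{F_\infty}$. Then $b=\sum_i\int_{P_i}u_i\rmd\lambda$ for a $\cT$-measurable partition $P_1,\dots,P_k$ of $T$. Applying $e^*_{i,n}$ gives $\lambda(P_i)=1/k$ and $\int_{P_i}r_n\rmd\lambda=0$ for $n\ge1$. Thus $\lambda(P_i\cap B)=\lambda(B)/k$ for every $B=B_n$, and hence for every $B\in\cF$. Choose $D_i\in\cF$ with $D_i\cap D=P_i\cap D$ modulo null sets. Replacing $D_i$ by $D_i\setminus\bigcup_{j<i}D_j$, we may take these sets disjoint. Then
$$\lambda(D)=\sum_{i=1}^k\lambda(P_i\cap D)\le\sum_{i=1}^k\lambda(P_i\cap D_i)=\frac1k\sum_{i=1}^k\lambda(D_i)\le\frac1k,$$
contrary to the choice of $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-converse}]
We show that all six properties fail in the situation above. Integration is a continuous linear map from $\bL$ to $(V,\tau)$, and it takes $C_F^\cG$ onto $I_F$ for every bounded $F$. So it suffices to refute the properties for integrals, which we do with Lemma~\ref{lem-example}.

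\medskip
A1/A3. The set $I_{F_\infty}$ contains $e_{1,0},\dots,e_{k,0}$ but not their average $b$. That average is the integral of the selection $\frac1k\sum_iu_i$ of $\cco F_\infty$.

\medskip
A2/A5. The set $I_{F_\infty}$ is not norm closed, so it is compact in neither topology.

\medskip
A4/A6. Let $Y=\bN\cup\{\infty\}$ be the one-point compactification of $\bN$. The family $(F_m)_{m\in Y}$ satisfies (a)--(c) with $F\equiv A$, both for the norm and for $\tau$. The open set $V\setminus\{b\}$ contains $I_{F_\infty}$, but contains no $I_{F_m}$ with $m$ finite.
\end{proof}

\subsection{Proofs of the results in Section~\ref{sec-game}}

\begin{proof}[Proof of Theorem~\ref{thm-game}]
Assume nowhere equivalence and fix a game. We use the customary fixed-point argument, as in \cite{HS2021}. By \eqref{eq-hull}, $\Gamma=C_{\cco A}^\cF$. This convex set is compact by Lemma~\ref{lem-convex}. It is metrizable because $\gamma\mapsto(J\int_{B_n}\gamma\rmd\lambda)_n$ is continuous and injective, where $(B_n)$ is a countable algebra generating $\cF$.

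The best response correspondence $R_\gamma(t)=\operatorname{argmax}_{a\in A}G_t(a,\gamma)$ is $\cF$-measurable and has a measurable selection by (P2). It is compact valued and upper hemicontinuous in $\gamma$ by Berge's maximum theorem. By Theorem~\ref{thm-main}, $\gamma\mapsto C_{R_\gamma}^\cF$ is an upper hemicontinuous correspondence from $\Gamma$ to itself with nonempty, convex and compact values. The Fan--Glicksberg theorem \cite[Corollary~17.55]{AB2006} gives a fixed point $\gamma=E(g|\cF)$ with $g\in S_{R_\gamma}$. This $g$ is an equilibrium.

Now suppose that nowhere equivalence fails, and take $A$, $u_i$ and $b$ from Section~\ref{sec-example}. Define
$$v(\gamma)=J\Big(\int_T\gamma\rmd\lambda-b\Big),\qquad
G_t(a,\gamma)=-\min_{1\le i\le k}\big\{\|a-u_i(t)\|+v(\gamma)\cdot Ju_i(t)\big\}.$$
On $A$, the norm topology agrees with $\tau$. So the payoff is a continuous function of $(a,\gamma,u_1(t),\dots,u_k(t))$ on the compact space $A\times\Gamma\times A^k$, and it defines a large game.

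Suppose that $g$ is an equilibrium, and put $v=v(E(g|\cF))=J(\int_Tg\rmd\lambda-b)$. The best responses of player $t$ are exactly those $u_i(t)$ that minimize $v\cdot Ju_i(t)$. Hence $g\in S_{F_\infty}$, and
$$v\cdot Jg(t)\le\frac1k\sum_{i=1}^kv\cdot Ju_i(t)\quad\text{almost everywhere.}$$
Integration gives $|v|^2\le0$.\footnote{This is the monotonicity argument familiar from uniqueness proofs for mean field games \cite{LL2007}.} Therefore $b=\int_Tg\rmd\lambda\in I_{F_\infty}$, which contradicts Lemma~\ref{lem-example}.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{AB2006} C.~D. Aliprantis and K.~C. Border, \emph{Infinite Dimensional Analysis: A Hitchhiker's Guide}, 3rd ed., Springer, 2006.

\bibitem{AS2022} Y.~Askoura and M.~Sbihi, A bang-bang principle for the conditional expectation vector measure, arXiv:2201.13196.

\bibitem{CM1997} P.~Cembranos and J.~Mendoza, \emph{Banach Spaces of Vector-Valued Functions}, Lecture Notes in Mathematics 1676, Springer, 1997.

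\bibitem{DRS1993} J.~Diestel, W.~M. Ruess and W.~Schachermayer, Weak compactness in $L^1(\mu,X)$, \emph{Proc. Amer. Math. Soc.} 118 (1993), 447--453.

\bibitem{DU1977} J.~Diestel and J.~J. Uhl, Jr., \emph{Vector Measures}, American Mathematical Society, 1977.

\bibitem{HSS2017} W.~He, X.~Sun and Y.~Sun, Modeling infinitely many agents, \emph{Theoretical Economics} 12 (2017), 771--815.

\bibitem{HS2018} W.~He and Y.~Sun, The necessity of nowhere equivalence, arXiv:1307.7168.

\bibitem{HS2021} W.~He and Y.~Sun, Conditional expectation of Banach valued correspondences, arXiv preprint, May 2021.

\bibitem{HK1984} D.~N. Hoover and H.~J. Keisler, Adapted probability distributions, \emph{Trans. Amer. Math. Soc.} 286 (1984), 159--201.

\bibitem{Kallenberg2002} O.~Kallenberg, \emph{Foundations of Modern Probability}, 2nd ed., Springer, 2002.

\bibitem{KS2014} M.~A. Khan and N.~Sagara, The bang-bang, purification and convexity principles in infinite dimensions: additional characterizations of the saturation property, \emph{Set-Valued Var. Anal.} 22 (2014), 721--746.

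\bibitem{LL2007} J.-M. Lasry and P.-L. Lions, Mean field games, \emph{Japanese J. Math.} 2 (2007), 229--260.

\bibitem{Lindenstrauss1966} J.~Lindenstrauss, A short proof of Liapounoff's convexity theorem, \emph{J. Math. Mech.} 15 (1966), 971--972.

\bibitem{Maharam1942} D.~Maharam, On homogeneous measure algebras, \emph{Proc. Natl. Acad. Sci. USA} 28 (1942), 108--111.

\bibitem{Otsuka2025} M.~Otsuka, Regularity properties of distributions of correspondences without countable generation: applications to large games, arXiv:2509.15898.

\bibitem{Podczeck2008} K.~Podczeck, On the convexity and compactness of the integral of a Banach space valued correspondence, \emph{J. Math. Econom.} 44 (2008), 836--852.

\bibitem{Sagara2016} N.~Sagara, Relaxation and purification for nonconvex variational problems in dual Banach spaces: the minimization principle in saturated measure spaces, arXiv:1604.02514.

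\bibitem{SZ2015} X.~Sun and Y.~Zhang, Pure-strategy Nash equilibria in nonatomic games with infinite-dimensional action spaces, \emph{Economic Theory} 58 (2015), 161--182.

\bibitem{Sun1997} Y.~Sun, Integration of correspondences on Loeb spaces, \emph{Trans. Amer. Math. Soc.} 349 (1997), 129--153.

\bibitem{SY2008} Y.~Sun and N.~C. Yannelis, Saturation and the integration of Banach valued correspondences, \emph{J. Math. Econom.} 44 (2008), 861--865.

\bibitem{Ulger1991} A.~\"Ulger, Weak compactness in $L^1(\mu,X)$, \emph{Proc. Amer. Math. Soc.} 113 (1991), 143--149.

\end{thebibliography}
}

\end{document}
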